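\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\sf E}}
\def\Pr{{\sf P}}
\def\Var{{\sf Var}}
\def\inj{{\rm inj}}
\def\PAG{{\rm PAG}}
\def\tr{{\rm tr}}
\def\eps{\varepsilon}

\title{Limits of randomly grown graphs by counting coincidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi showed that several
randomly grown sequences of dense graphs converge almost surely, and
found their limits. We give a short proof from the definitions. It
rests on the fact that a bounded number of random nodes, chosen from
$n$, show two coincidences with probability $O(n^{-2})$. This bound is
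summable, so Markov's inequality is the only tail estimate needed. No
theorem about graph limits is used.
\end{abstract}

\section{Introduction}

A sequence of dense graphs converges when the density of each fixed
subgraph does, and the limiting densities can be described by a
function of two variables. Borgs, Chayes, Lov\'asz, S\'os and
Vesztergombi \cite{BCLSV} found this function for graphs built by five
random rules. Their main result is that the following limits hold with
probability $1$.
\begin{center}
\begin{tabular}{lll}
Rule & Limit & In \cite{BCLSV}\\ \hline
uniform attachment & $1-\max(x,y)$ & Theorem 3.1\\
ranked attachment & $1-xy$ & Theorem 3.2\\
prefix attachment & a $0$-$1$ valued function & Proposition 3.3\\
preferential attachment & $c\ln x\ln y$ & Proposition 3.5\\
prescribed monotone $W$ & $W$, in the cut norm & Proposition 4.1
\end{tabular}
\end{center}

Four of these are derived in \cite{BCLSV} from a lemma on well
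distributed sets in metric spaces. Its proof builds a partition around
the sample points, compares two weighted graphs, and quotes a cut
distance estimate from \cite{BCLSV1}. A further theorem leads from cut
distance back to densities. For preferential attachment the expected
densities are computed, and concentration is asserted without details.
Other standard routes use Hoeffding's inequality for all cuts together
with the counting lemma, or Azuma's inequality as in
\cite[Theorem 2.5]{LSz}. See \cite{Lov} for a textbook account.

The goal of this paper is to prove all five limits without these
tools. A subgraph density is an average over tuples of nodes. When we
expand its variance or its fourth central moment, all terms with fewer
than two coincidences among the nodes vanish. For uniform and ranked
attachment, the whole proof is Lemma \ref{LEM:TWO} and a telescoping
product. The other three results come from Lemma \ref{LEM:FOUR}, which
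is the same count with four tuples in place of two.

The techniques are classical, and the point of this paper is that they
suffice. The variance count goes back to Erd\H{o}s and R\'enyi, and
the fourth moment proof of the strong law to Cantelli. Lov\'asz and
Szegedy \cite{LSz} used moment estimates of this kind for subgraph
densities of exchangeable random graphs.

\section{Preliminaries}

\subsection{Densities and convergence}

We write $[n]=\{1,\dots,n\}$, and call a tuple $v\in[n]^k$
{\it injective} if its entries are distinct. Let $F$ be a simple graph
on $[k]$, and $G$ a simple graph on $[n]$ with adjacency matrix $A$.
The {\it density} of $F$ in $G$ is
\begin{equation}\label{EQ:T}
t(F,G)=\frac1{n^k}\sum_{v\in[n]^k}Y_v,\qquad\text{where}\qquad
Y_v=\prod_{ab\in E(F)}A_{v_av_b}.
\end{equation}
A {\it graphon} is a symmetric measurable function
$W:\Omega^2\to[0,1]$, where $\Omega$ is a probability space ($[0,1]$
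unless stated otherwise). Put
\[
t(F,W)=\int_{\Omega^k}\prod_{ab\in E(F)}W(x_a,x_b)\,dx .
\]
Then $G_n\to W$ means that $t(F,G_n)\to t(F,W)$ for all simple $F$.
For an $n\times n$ matrix $B$, let
$W_B(x,y)=B_{\lceil nx\rceil,\lceil ny\rceil}$ on $(0,1]^2$, and let
$W_G=W_A$.

Random variables $X_n$ tend to a number $a$ {\it completely} if
$\sum_n\Pr(|X_n-a|>\eps)<\infty$ for every $\eps>0$. By the
Borel--Cantelli Lemma they then tend to $a$ with probability $1$,
whatever their joint distribution is. Since there are countably many
graphs $F$, we can always treat one $F$ at a time.

\subsection{Counting coincidences}

\begin{lemma}\label{LEM:TWO}
Let $G_n$ be a random graph on $[n]$ with independent edges, and let
$P_n$ be its expected adjacency matrix. If $W$ is a graphon and
$\|W_{P_n}-W\|_1\to0$, then $G_n\to W$ with probability $1$.
\end{lemma}

\begin{proof}
All but a fraction $k^2/n$ of the tuples in \eqref{EQ:T} are
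injective, and for these $\E Y_v=\prod_{ab\in E(F)}(P_n)_{v_av_b}$.
So $\E\,t(F,G_n)$ is within $k^2/n$ of $t(F,W_{P_n})$. Replacing
$W_{P_n}$ by $W$ in one factor at a time, we get
\[
|\E\,t(F,G_n)-t(F,W)|\le \frac{k^2}n+|E(F)|\cdot\|W_{P_n}-W\|_1\to0 .
\]
The indicators $Y_v$ and $Y_w$ are independent unless $v$ and $w$ have
two nodes in common, which happens for at most $k^4n^{2k-2}$ pairs
$(v,w)$. Hence $\Var\,t(F,G_n)\le k^4/n^2$, and by Chebyshev's
inequality $t(F,G_n)\to t(F,W)$ completely.
\end{proof}

If the edges are dependent, a single common node can make two terms
correlated. In this case we use four tuples. Condition (ii) below is a
form of the {\it dissociation} of McGinley and Sibson \cite{MS}.

\begin{lemma}\label{LEM:FOUR}
Fix $k$ and $C$. For each $n$, let $Y_v$ $(v\in[n]^k)$ be random
variables such that for every $v$,

\smallskip
{\rm(i)} $\E Y_v^4\le C$;

{\rm(ii)} $Y_v$ is independent of the family of those $Y_w$ for which
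$w$ has no node in common with $v$.

\smallskip\noindent
Let $T_n=n^{-k}\sum_vY_v$. Then $T_n-\E T_n\to0$ completely.
\end{lemma}

\begin{proof}
With $Z_v=Y_v-\E Y_v$, we have
\[
\E(T_n-\E T_n)^4=\frac1{n^{4k}}\sum_{u,v,w,z}\E(Z_uZ_vZ_wZ_z).
\]
Consider the $4k$ entries of $u,v,w,z$. If at most one pair of them is
equal, then one of the tuples has no node in common with the other
three, and the term is $0$ by (ii). Otherwise the entries take at most
$4k-2$ values. There are $O(n^{4k-2})$ such terms, and each is at most
$16C$ by H\"older's inequality. So
$\E(T_n-\E T_n)^4=O(n^{-2})$, and Markov's inequality finishes the
proof.
\end{proof}

\section{Growing graph sequences and their limits}

In the first three rules we begin with node $1$, and node $n$ is added
in step $n$. All random choices are independent.

\subsection{Uniform attachment graphs}

In step $n$, after adding the new node, we insert each missing edge
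with probability $1/n$. Call the result $G_n^{\rm ua}$. Its edges are
independent, and a pair $i<j$ is nonadjacent with probability
\[
\prod_{s=j}^n\Bigl(1-\frac1s\Bigr)=\frac{j-1}n .
\]

\begin{theorem}\label{THM:UA}
With probability $1$, $G_n^{\rm ua}\to1-\max(x,y)$.
\end{theorem}

\begin{proof}
The function $W_{P_n}$ is within $1/n$ of $1-\max(x,y)$, except on the
$n$ diagonal squares, whose total area is $1/n$. Apply Lemma
\ref{LEM:TWO}.
\end{proof}

\subsection{Ranked attachment graphs}

In step $n$ we first join the new node to each $i<n$ with probability
$1-i/n$, and then insert each missing edge with probability $2/n$. The
resulting graph $G_n^{\rm ra}$ has independent edges, and a pair $i<j$
is nonadjacent with probability
\[
\frac ij\prod_{s=j}^n\Bigl(1-\frac2s\Bigr)
=\frac in\cdot\frac{j-3+2/j}{n-1}
=\frac in\cdot\frac jn+O\Bigl(\frac1n\Bigr),
\]
uniformly in $i$ and $j$.

\begin{theorem}\label{THM:RA}
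With probability $1$, $G_n^{\rm ra}\to1-xy$.
\end{theorem}

\begin{proof}
Outside the diagonal squares, $W_{P_n}(x,y)=1-xy+O(1/n)$. Apply Lemma
\ref{LEM:TWO}.
\end{proof}

In both cases the proof also gives a rate: each density has mean
square error $O(n^{-2})$.

\subsection{Prefix attachment graphs}\label{SEC:PFX}

Here each new node $j$ picks $z_j\in[j]$ uniformly, and is joined to
all nodes $i<z_j$. Let $G_n^{\rm pfx}$ be the graph after step $n$. We
may take $z_j=\lceil jy_j\rceil$, where $y_1,y_2,\dots$ are
independent and uniform in $(0,1)$. Then two nodes $i,j$ are adjacent
exactly when $i<jy_j$ or $j<iy_i$. In other words,
\[
A_{ij}=W^{\rm pfx}\bigl((\tfrac in,y_i),(\tfrac jn,y_j)\bigr),
\]
where $W^{\rm pfx}$ is the graphon on $\Omega=[0,1]^2$ given by
\[
W^{\rm pfx}\bigl((x,y),(x',y')\bigr)
=\mathbf 1\{x<x'y'\ \text{ or }\ x'<xy\}.
\]

\begin{prop}\label{PROP:PFX}
With probability $1$, $G_n^{\rm pfx}\to W^{\rm pfx}$.
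\end{prop}

\begin{proof}
The indicator $Y_v$ in \eqref{EQ:T} is a function of
$y_{v_1},\dots,y_{v_k}$, so Lemma \ref{LEM:FOUR} applies, and we only
have to find the limit of the expectation. Noninjective tuples
contribute $O(1/n)$. Thus, writing $x_a^{(n)}=\lceil nx_a\rceil/n$,
\[
\E\,t(F,G_n^{\rm pfx})=\int_{[0,1]^{2k}}\prod_{ab\in E(F)}
W^{\rm pfx}\bigl((x_a^{(n)},u_a),(x_b^{(n)},u_b)\bigr)\,dx\,du
+O\Bigl(\frac1n\Bigr).
\]
Outside the null set where $x_a=x_bu_b$ for some $a\ne b$, each factor
is eventually equal to $W^{\rm pfx}((x_a,u_a),(x_b,u_b))$. By bounded
convergence, the integral tends to $t(F,W^{\rm pfx})$.
\end{proof}

\subsection{Preferential attachment graphs on a fixed node set}

Start with the word $1\,2\dots n$, and repeatedly append a copy of the
letter in a uniformly chosen position. The first $2m$ appended
letters, read in consecutive pairs, are the edges of the multigraph
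$\PAG(n,m)$ on $[n]$. Multiplying conditional probabilities, we see
that the first $r$ appended letters spell a given word, in which $i$
occurs $d_i$ times, with probability
\begin{equation}\label{EQ:URN}
\frac{d_1!\cdots d_n!}{n(n+1)\cdots(n+r-1)} .
\end{equation}

Let $F$ be a loopless multigraph on $[k]$ with $l$ edges, degrees
$r_a$ and edge multiplicities $\mu_{ab}$. Let $G$ be a multigraph on
$[n]$ with $e(G)$ edges and multiplicities $M_{ij}$. Write
$(x)_\mu=x(x-1)\cdots(x-\mu+1)$. The density of embeddings of $F$ into
$G$, injective on both nodes and edges, is
\begin{equation}\label{EQ:INJ}
t_\inj(F,G)=\frac1{(n)_k}\sum_{v\text{ injective}}\
\prod_{a<b}(M_{v_av_b})_{\mu_{ab}} .
\end{equation}
Adding edges to $G$ cannot decrease it. Let $L_c(x,y)=c\ln x\ln y$,
and define $t(F,L_c)$ by the same integral as before. Since
$\int_0^1(-\ln x)^r\,dx=r!$, we have $t(F,L_c)=c^l\prod_ar_a!$.

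\begin{prop}\label{PROP:PAG}
If $2m(n)/n^2\to c$, then with probability $1$ we have
$t_\inj(F,\PAG(n,m))\to t(F,L_c)$ for all loopless multigraphs $F$.
\end{prop}

The factor $2$ is missing from the statement in \cite{BCLSV}, but it
is present in the computation there, and the case $F=K_2$ shows that
it is needed. We use the classical Dirichlet representation of
P\'olya's urn, which Janson \cite[Example 7.9]{JanE} applied to this
process. The Poisson multigraph below appears in the work of R\'ath
and Szak\'acs \cite{RS}. Backhausz and Kunszenti-Kov\'acs \cite{BK}
couple it to $\PAG(n,m)$ through a chain of intermediate models, using
Poisson clocks in one step. Monotonicity lets us compare the two
directly.

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be independent exponential variables with mean
$1$. Given these, let each ordered pair $(i,j)\in[n]^2$ produce edges
$ij$ at the times of an independent Poisson process of rate
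$\xi_i\xi_j/2$. Let $H_n(s)$ be the multigraph at time $s$.

Put $S=\sum_i\xi_i$ and $p_i=\xi_i/S$. Given the $\xi_i$, the
endpoints of the successive edges are independent samples from the
distribution $p$. It is a standard property of exponential variables
that $p$ is independent of $S$. So the first $r$ endpoints spell a
given word with probability
$\E\prod_ip_i^{d_i}=\E\prod_i\xi_i^{d_i}\big/\E S^r$, which equals
\eqref{EQ:URN}. Thus the first $m$ edges form $\PAG(n,m)$.

For fixed $s\ge0$, Lemma \ref{LEM:FOUR} gives
\begin{equation}\label{EQ:H}
t_\inj(F,H_n(s))\to t(F,L_s)\quad\text{and}\quad
\frac{e(H_n(s))}{n^2}\to\frac s2\qquad\text{completely}.
\end{equation}
For the first limit, let $Y_v$ be the product in \eqref{EQ:INJ} if $v$
is injective, and $0$ otherwise. Given the $\xi_i$, the $M_{ij}$
$(i<j)$ are independent Poisson variables with means $s\xi_i\xi_j$.
Hence for injective $v$,
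\[
\E Y_v=\E\prod_{a<b}(s\xi_a\xi_b)^{\mu_{ab}}
=s^l\prod_ar_a!=t(F,L_s).
\]
For the second, let $Y_{(i,j)}$ be the number of edges produced by
$(i,j)$ up to time $s$. Its mean is $s/2$ if $i\ne j$, and $s$ if
$i=j$. In both cases (ii) holds because $Y_v$ depends only on the
weights and processes within $v$. Condition (i) holds because the
conditional fourth moment of $Y_v$ is at most a fixed polynomial in
$\xi_{v_1},\dots,\xi_{v_k}$.

Given $\eps>0$, choose $0<\alpha<c<\beta$ so that $t(F,L_\alpha)$ and
$t(F,L_\beta)$ are within $\eps$ of $t(F,L_c)$ (if $c=0$, take
$\alpha=0$). By \eqref{EQ:H}, outside events with summable
probabilities we have $e(H_n(\alpha))\le m\le e(H_n(\beta))$, that is,
\[
H_n(\alpha)\subseteq\PAG(n,m)\subseteq H_n(\beta),
\]
and the densities of $F$ in the two outer graphs are within $2\eps$ of
$t(F,L_c)$. The same then holds for the middle graph, which proves
complete convergence.
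\end{proof}

\section{Growth toward a prescribed function}

Let $W$ be a graphon on $[0,1]$ that is nonincreasing in both
variables, and put $w_{ij}^{(n)}=W(i/n,j/n)$. In step $n$, join the
new node $n$ to each $i<n$ with probability $w_{in}^{(n)}$, and insert
each missing edge $ij$ between older nodes with probability
\[
\frac{w_{ij}^{(n)}-w_{ij}^{(n-1)}}{1-w_{ij}^{(n-1)}}
\]
(read $0/0$ as $0$), all independently. By induction on $n$, the
resulting graph $G_n$ has independent edges, and $ij$ is present with
probability $w_{ij}^{(n)}$. For this rule, convergence is asserted in
the {\it cut norm}
\[
\|U\|_\square=\sup_{S,T\subseteq[0,1]}\Bigl|\int_{S\times T}U\Bigr|,
\]
with the nodes kept in their order of birth.

\begin{prop}\label{PROP:W}
With probability $1$, $G_n\to W$ and $\|W_{G_n}-W\|_\square\to0$.
\end{prop}

\begin{proof}
On the grid square with indices $i,j$, the function $W$ lies between
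$w_{ij}^{(n)}$ and $w_{i-1,j-1}^{(n)}$. The differences of these
bounds telescope to at most $1$ along each of the $2n-1$ diagonals of
the grid. Allowing $1/n$ for the zero diagonal of $P_n$, we get
$\|W_{P_n}-W\|_1\le3/n$. So Lemma \ref{LEM:TWO} gives $G_n\to W$.

Since $\|\cdot\|_\square\le\|\cdot\|_1$, it remains to show that
$\|W_B\|_\square\to0$, where $B=A-P_n$ and $A$ is the adjacency matrix
of $G_n$. An integral of $W_B$ over a product set has the form
$n^{-2}\sigma^\top B\tau$ with $\sigma,\tau\in[0,1]^n$. Its absolute
value is at most $\lambda/n$, where $\lambda$ is the largest absolute
value of an eigenvalue of $B$. Hence
\begin{equation}\label{EQ:TR}
\|W_B\|_\square^4\le\frac{\tr B^4}{n^4}
=\frac1{n^4}\sum_{v\in[n]^4}B_{v_1v_2}B_{v_2v_3}B_{v_3v_4}B_{v_4v_1}.
\end{equation}
(This is the familiar $4$-cycle bound from the theory of quasirandom
graphs.) The summands lie in $[-1,1]$, satisfy (ii), and have mean $0$
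for injective $v$. By Lemma \ref{LEM:FOUR}, their average tends to $0$
with probability $1$.
\end{proof}

The last paragraph applies to every sequence as in Lemma
\ref{LEM:TWO}, so Theorems \ref{THM:UA} and \ref{THM:RA} also hold in
the cut norm, without relabeling.

\begin{remark}
The lemma on well distributed sets \cite[Lemma 2.5]{BCLSV} was not
needed above, but it too has a short proof. Let $W$ be an almost
everywhere continuous graphon on a metric space $(\Omega,d)$ with
probability measure $\pi$. Let $S_n\subseteq\Omega$ be finite sets
with $|S_n|\to\infty$. Suppose that for each $\eps>0$ the space has a
finite Borel partition into classes $Q$ of diameter at most $\eps$
with $|S_n\cap Q|/|S_n|\to\pi(Q)$.

A uniform point $X_n$ of $S_n$ and a point $X$ with law $\pi$ can be
coupled to lie in the same class with probability
$\sum_Q\min\{\pi(Q),|S_n\cap Q|/|S_n|\}\to1$. Letting $\eps\to0$
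slowly, we get $d(X_n,X)\to0$ in probability. With an independent copy
$(X_n',X')$, bounded convergence gives
$\E|W(X_n,X_n')-W(X,X')|\to0$. By the coupling definition of the edit
distance \cite[Section 6]{JanG}, the graph on $S_n$ with edge weights
$W(s,s')$ tends to $W$ in that distance.

By \eqref{EQ:TR} and the proof of Lemma \ref{LEM:FOUR}, the random
graph with these edge probabilities then tends to $W$ in cut distance.
This holds in probability, and with probability $1$ if
$\sum_n|S_n|^{-2}<\infty$, as is the case for every sequence that
gains a node in each step. An exponential bound would allow slower
growth. Some growth condition is necessary, although \cite{BCLSV}
states none: take $W=1/2$ and independent samples, and repeat each size
so often that an edgeless graph is likely to occur.

Finally, the sets $S_n=\{(i/n,y_i):i\le n\}$ of Section \ref{SEC:PFX}
satisfy the hypothesis with probability $1$, by Lemma \ref{LEM:FOUR}
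with $k=1$ applied to the indicator of each dyadic square. So
$G_n^{\rm pfx}\to W^{\rm pfx}$ in the edit distance as well, as
observed in \cite{BCLSV}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BK}
\'A.~Backhausz and D.~Kunszenti-Kov\'acs: On the dense Preferential
Attachment Graph models and their graphon induced counterpart,
arXiv:1701.06760.

\bibitem{BCLSV1}
C.~Borgs, J.~Chayes, L.~Lov\'asz, V.~T.~S\'os and K.~Vesztergombi:
Convergent sequences of dense graphs I: Subgraph frequencies, metric
properties and testing, {\it Adv. Math.} {\bf 219} (2008), 1801--1851.

\bibitem{BCLSV}
C.~Borgs, J.~Chayes, L.~Lov\'asz, V.~T.~S\'os and K.~Vesztergombi:
Limits of randomly grown graph sequences, {\it European J. Combin.}
{\bf 32} (2011), 985--999. Statement numbers refer to arXiv:0905.3806.

\bibitem{JanG}
S.~Janson: Graphons, cut norm and distance, couplings and
rearrangements, arXiv:1009.2376.

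\bibitem{JanE}
S.~Janson: On edge exchangeable random graphs, arXiv:1702.06396.

\bibitem{Lov}
L.~Lov\'asz: {\it Large Networks and Graph Limits}, Amer. Math. Soc.
Colloq. Publ. {\bf 60}, 2012.

\bibitem{LSz}
L.~Lov\'asz and B.~Szegedy: Limits of dense graph sequences,
{\it J. Combin. Theory Ser. B} {\bf 96} (2006), 933--957.

\bibitem{MS}
W.~G.~McGinley and R.~Sibson: Dissociated random variables,
{\it Math. Proc. Cambridge Philos. Soc.} {\bf 77} (1975), 185--188.

\bibitem{RS}
B.~R\'ath and L.~Szak\'acs: Multigraph limit of the dense
configuration model and the preferential attachment graph,
arXiv:1106.2058.

\end{thebibliography}
\end{document}
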